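\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Hodge numbers of Landau--Ginzburg threefolds without mixed Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mirror symmetry, Landau--Ginzburg models, logarithmic forms, K3 surfaces}

\begin{abstract}
We give a short proof of Harder's formula for the Hodge numbers $f^{p,q}$ of a Landau--Ginzburg threefold with a type III compactification. First we use Serre duality to reduce to the sheaf of adapted $1$-forms, then we compute its cohomology from two exact sequences and the Hodge index theorem. No mixed Hodge structures, vanishing cycles or invariant cycle theorems are used. As an application we recover topological mirror symmetry for toric weak Fano threefolds.
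\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to compute the Hodge numbers of the Landau--Ginzburg mirrors of Fano threefolds directly from their definition.

The mirror of a $d$-dimensional Fano manifold $X$ is expected to be a {\em Landau--Ginzburg model} (or {\em LG model}), that is, a smooth variety $Y$ together with a function $w$. Katzarkov, Kontsevich, and Pantev \cite{kkp} attach to $(Y,w)$ numbers $f^{p,q}(Y,w)$, its {\em KKP Hodge numbers}, and conjecture that $h^{p,q}(X)=f^{d-p,q}(Y,w)$. Lunts and Przyjalkowski \cite{lp} proved this for del Pezzo surfaces by a computation with sheaves of logarithmic forms. Cheltsov and Przyjalkowski \cite{cp} proved it for Fano threefolds, starting from the following theorem of Harder \cite[Theorem 1.1]{har}.

Let $w$ be proper, let $V$ be a smooth fiber, and let $\rho_s$ count the irreducible components of $w^{-1}(s)$. Put
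\[
k(Y,w)=\sum_{s\in\CC}(\rho_s-1),\qquad ph(Y,w)=\dim\mathrm{coker}\big(H^2(Y)\to H^2(V)\big).
\]
Type III compactifications are recalled in Definition \ref{def:III}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For a proper LG model $(Y,w)$ with a type III compactification $(Z,f)$,
\[
f^{3,0}=f^{0,3}=1,\qquad f^{1,1}=f^{2,2}=k(Y,w),\qquad f^{2,1}=f^{1,2}=ph(Y,w)-2+h^{2,1}(Z),
\]
and every other $f^{p,q}$ is zero.
\end{theorem}

Harder first identifies the $f^{p,q}$ with the dimensions of the Hodge graded pieces of $H^*(Y,V)$. This rests on the $E_1$-degeneration theorem for adapted forms \cite{kkp,esy}. He then determines the mixed Hodge structure on $H^*(Y,V)$, using Verdier duality for vanishing cycles, resolution of the singular fibers, the Clemens--Schmid sequence, the invariant cycle theorems, the limit mixed Hodge structure of a type III degeneration, and a result of Friedman and Scattone \cite{fs}. Qin and Zhang \cite{qz} have since proved a far more general comparison theorem with mixed Hodge modules. It can replace the first step, but leaves the second.

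The proof given here uses none of these results. Let $D$ be the fiber of $f$ at infinity. By Serre duality only $p=0,1$ need be considered, and $p=0$ is immediate. For $p=1$, the adapted forms are the kernel of a map from $\Omega^1_Z(\log D)$ onto a rank two bundle $\Lambda$ on $D$, and the problem is to find the kernel of the resulting map $H^2(Z)\to H^1(D,\Lambda)$. The main point is that a class in this kernel has zero cup product with $[D]$, because $\dd f/f$ is itself adapted near $D$ (Proposition \ref{prop:cup}). The Hodge index theorem then shows that the class vanishes on $V$, so it is a combination of fiber components. This takes the place of any comparison of Hodge structures between $D$ and $V$, and it gives $f^{1,1}$ and $f^{1,2}$ together.

Several ingredients are known, although we prove them all. The local basis in Proposition \ref{prop:local} is in Esnault, Sabbah, and Yu \cite[(1.3.1)]{esy}, and more general duality theorems are due to Yu \cite{yu} and Sabbah \cite{sab}. The sequence (\ref{eq:adapted}) appears in work of Shamoto \cite{sham}; see also Saito's appendix to \cite{esy}. The closest argument we know is that of Doran, Harder, Katzarkov, Ovcharenko, and Przyjalkowski \cite[Proposition 2.9]{dhkop}, who combine such a sequence with a theorem of Steenbrink \cite{st} to study deformations of LG models. Proposition \ref{prop:infty} can also be deduced from \cite{st} and \cite[Proposition 7.2]{fs}. The count of fiber components in Lemma \ref{lem:vertical} is the usual Shioda--Tate argument.

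\subsection*{Outline}
Section \ref{sect:back} collects definitions and the textbook facts that we quote. Section \ref{sect:gen} proves two statements about adapted forms which hold in every dimension. Section \ref{sect:three} proves Theorem \ref{thm:intro}. Section \ref{sect:toric}, which is not needed for that proof, rederives the toric application of \cite{har}.

\subsection*{Conventions}
Varieties are defined over $\CC$, and singular homology and cohomology have complex coefficients. For a projective manifold $X$ we identify $H^p(X,\Omega^p_X)$ with $H^{p,p}(X)$, suppressing universal nonzero constants. The topological Euler characteristic is written $e$.

\section{Background}\label{sect:back}

\subsection{LG models and their compactifications}

Let $Z$ be a connected projective manifold of dimension $d$. Let $f:Z\to\PP^1$ be a surjective morphism whose scheme-theoretic fiber $D=D_1+\dots+D_n$ over $\infty$ is a reduced simple normal crossings divisor. Put $Y=Z\setminus D$ and $w=f|_Y$. In the terminology of \cite{har}, $(Y,w)$ is a {\em proper LG model} and $(Z,f)$ is a {\em tame compactification} of it.

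\begin{defn}[\cite{kkp}]
The sheaf of {\em adapted $p$-forms} and the {\em KKP Hodge numbers} are
\[
\Omega^p_f=\{\omega\in\Omega^p_Z(\log D): \dd f\wedge\omega\in\Omega^{p+1}_Z(\log D)\},\qquad f^{p,q}=f^{p,q}(Y,w)=\dim H^q(Z,\Omega^p_f).
\]
\end{defn}

\begin{defn}[\cite{har}]\label{def:III}
The compactification $(Z,f)$ is of {\em type III} if $d=3$ and
\begin{enumerate}
\item $h^{i,0}(Z)=0$ for $i>0$,
\item the smooth fibers of $f$ are K3 surfaces, and $K_Z$ is trivial near $D$,
\item the surfaces $D_i$ are rational, and the dual complex $\Gamma$ of $D$ triangulates $S^2$.
\end{enumerate}
\end{defn}

\subsection{Standard facts}

We use Serre duality, on $Z$ and on its divisor $D$, and the constancy of $\chi$ in flat families. We also use Grauert's theorem, the Lefschetz $(1,1)$ theorem, and Lefschetz duality $H^i(Z,Y)\cong H_{2d-i}(D)$.

The Hodge index theorem is used in the following form. If $h$ is an ample class on a smooth projective surface and $\alpha$ is a $(1,1)$-class with $\alpha\cdot h=\alpha\cdot\overline{\alpha}=0$, then $\alpha=0$.

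The class $[B]\in H^1(X,\Omega^1_X)$ of a divisor on a projective manifold is the \v{C}ech class of $\dd\log$ of the transition functions of $\OO_X(B)$. If $B=\sum B_i$ has simple normal crossings, there is a residue sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Omega^1_X\longrightarrow\Omega^1_X(\log B)\longrightarrow\bigoplus_i\OO_{B_i}\longrightarrow0,
\end{equation}
whose first connecting map sends a tuple of constants $(a_i)$ to $\sum a_i[B_i]$.

\section{Adapted forms on proper LG models}\label{sect:gen}

In this section $(Z,f)$ is any tame compactification of a proper LG model.

\subsection{Serre duality}

Put $t=1/f$ and $\theta=\dd t/t$. Let $U\subset\PP^1$ be the complement of $0$ and of the critical values of $w$. Near a point of $D$ there are coordinates with $t=x_1\cdots x_m$, so $\theta$ is a nowhere vanishing section of $\Omega^1_Z(\log D)$ over $f^{-1}(U)$. Hence
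\[
\mathcal{E}=\Omega^1_Z(\log D)/\OO_Z\theta
\]
is a vector bundle on $f^{-1}(U)$. On each fiber other than $D$ it restricts to the cotangent bundle. We define $\Lambda=\mathcal{E}|_D$. By adjunction, $\det\Lambda\cong\Omega^d_Z(D)|_D\cong\omega_D$.

\begin{proposition}\label{prop:local}
We have $\Omega^0_f=\OO_Z(-D)$, and there is an exact sequence
\begin{equation}\label{eq:adapted}
0\longrightarrow\Omega^1_f\longrightarrow\Omega^1_Z(\log D)\longrightarrow\Lambda\longrightarrow0.
\end{equation}
Moreover $f^{p,q}=f^{d-p,d-q}$ for all $p,q$.
\end{proposition}
\begin{proof}
Away from $D$ we have $\Omega^p_f=\Omega^p_Z$. Near a point of $D$, extend $e_1=\theta$ to a frame $e_1,\dots,e_d$ of $\Omega^1_Z(\log D)$. Since $\dd f=-e_1/t$, the sheaf $\Omega^p_f$ is free with basis
\[
e_I\quad(1\in I),\qquad te_I\quad(1\notin I),\qquad |I|=p.
\]
The cases $p=0,1$ give the first two claims. Exactly one of $I$ and its complement contains $1$, and $te_1\wedge\dots\wedge e_d$ generates $\Omega^d_Z$. So the wedge product $\Omega^p_f\otimes\Omega^{d-p}_f\to\Omega^d_Z$ is a perfect pairing, and Serre duality gives the last claim.
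\end{proof}

\subsection{Cup product with a fiber}

Let $\lambda$ be the composition
\[
\lambda:H^1(Z,\Omega^1_Z)\longrightarrow H^1(Z,\Omega^1_Z(\log D))\longrightarrow H^1(D,\Lambda).
\]

\begin{proposition}\label{prop:cup}
If $\lambda(\alpha)=0$, then $\alpha\cup[D]=0$ in $H^2(Z,\Omega^2_Z)$.
\end{proposition}
\begin{proof}
Near $D$, the product of $t$ with a logarithmic form is holomorphic, and $\theta\wedge\theta=0$. Therefore $\mathcal{M}=\Omega^1_Z(\log D)(-D)$ is contained in both $\Omega^1_Z$ and $\Omega^1_f$, and the wedge product defines pairings
\[
\Omega^1_Z(\log D)\otimes\mathcal{M}\longrightarrow\Omega^2_Z,\qquad\Omega^1_f\otimes\Omega^1_f\longrightarrow\Omega^2_Z.
\]
Cover $Z$ by $Y$ and $Y'=Z\setminus f^{-1}(0)$. The form $\theta$ on $Y\cap Y'$ is a \v{C}ech cocycle and defines a class $\eta\in H^1(Z,\mathcal{M})$. The image of $\eta$ in $H^1(Z,\Omega^1_Z)$ is $[D]$, because $t$ is a transition function for $\OO_Z(D)$. Its image $\eta_f$ in $H^1(Z,\Omega^1_f)$ is zero, because $\theta$ is a section of $\Omega^1_f$ on all of $Y'$.

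Let $\alpha'$ be the image of $\alpha$ in $H^1(Z,\Omega^1_Z(\log D))$. By (\ref{eq:adapted}), $\alpha'$ is also the image of some $\gamma\in H^1(Z,\Omega^1_f)$. By naturality of cup products,
\[
\alpha\cup[D]=\alpha'\cup\eta=\gamma\cup\eta_f=0.\qedhere
\]
\end{proof}

\section{KKP Hodge numbers in dimension three}\label{sect:three}

Throughout this section $(Z,f)$ is of type III. In particular $H^2(Z)=H^1(Z,\Omega^1_Z)$, and $f$ has connected fibers.

\subsection{The fiber at infinity}

We need two facts about $D$, and both come from the next lemma. For an edge $ij$ of $\Gamma$, let $C_{ij}=D_i\cap D_j$ be the corresponding double curve. Put $C_i=\bigcup_jC_{ij}$ and $C=\bigcup_iC_i$.

\begin{lemma}\label{lem:weights}
Let $r_{ij}=-r_{ji}$ be complex numbers attached to the oriented edges of $\Gamma$. Suppose that for every $i$ the divisor $R_i=\sum_jr_{ij}C_{ij}$ is homologous to zero on $D_i$. Then all $r_{ij}$ vanish.
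\end{lemma}
\begin{proof}
We may assume that the $r_{ij}$ are real. The equation $D\cdot C_{ij}=0$ is the triple point formula: it says that $(C_{ij}^2)_{D_i}+(C_{ij}^2)_{D_j}$ is minus the number of triple points on $C_{ij}$. Use this to expand $\sum_i(R_i^2)_{D_i}$. A triple point $ijk$ with $(r_{ij},r_{jk},r_{ki})=(a,b,c)$ contributes $-(a^2+b^2+c^2)$ through self-intersections and $-2(ab+bc+ca)$ through cross terms. Hence
\[
0=\sum_i(R_i^2)_{D_i}=-\sum_{\text{triangles }ijk}(r_{ij}+r_{jk}+r_{ki})^2,
\]
so $r$ is a $1$-cocycle on $\Gamma$. Since $H^1(\Gamma)=0$, there are real numbers $u_i$ with $r_{ij}=u_j-u_i$. Intersecting $R_i$ with an ample class $h$ gives $\sum_j(u_j-u_i)(h\cdot C_{ij})=0$. So if $u$ attains its maximum at a vertex, it does so at all neighboring vertices. As $\Gamma$ is connected, $u$ is constant.
\end{proof}

\begin{proposition}\label{prop:infty}
\begin{enumerate}
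\item The restriction $H^2(Z)\to H^2(Y)$ is surjective.
\item We have $h^0(D,\Lambda)=h^2(D,\Lambda)=0$ and $h^1(D,\Lambda)=20$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) It suffices to show that $H^3(Z,Y)\cong H_3(D)$ vanishes. Since $H_3(C)=0$, this group is the kernel of the boundary map
\[
H_3(D,C)=\bigoplus_iH_3(D_i,C_i)\longrightarrow H_2(C).
\]
Since $H_3(D_i)=0$, an element of $H_3(D_i,C_i)$ is the same as a combination $\sum_jr_{ij}C_{ij}$ which is homologous to zero on $D_i$. A tuple of these lies in the kernel exactly when $r_{ij}+r_{ji}=0$ for all edges. Now apply Lemma \ref{lem:weights}.

(2) If $t=x_1\cdots x_m$ and $D_i=\{x_1=0\}$, the relation $\theta=0$ eliminates $\dd x_1/x_1$. This identifies $\Lambda|_{D_i}$ canonically with $\Omega^1_{D_i}(\log C_i)$. So a global section $\sigma$ of $\Lambda$ gives a logarithmic $1$-form $\sigma_i$ on each $D_i$. Its residue along the compact curve $C_{ij}$ is a constant $r_{ij}$, and $\sum_jr_{ij}[C_{ij}]=0$ on $D_i$ by (\ref{eq:res}). At a general point of $C_{ij}$ the relation $\theta=0$ reads $\dd x_1/x_1=-\dd x_2/x_2$, so $r_{ij}=-r_{ji}$. By Lemma \ref{lem:weights} each $\sigma_i$ is holomorphic, hence zero because $D_i$ is rational. As $D$ is reduced and $\Lambda$ is locally free, $\sigma=0$.

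The bundle $\Lambda$ has rank two and determinant $\omega_D$, so $\Lambda^\vee\otimes\omega_D\cong\Lambda$. Serre duality gives $h^2(\Lambda)=h^0(\Lambda)=0$. Finally, $\mathcal{E}$ is flat over $U$, so $\chi(\Lambda)$ equals the Euler characteristic of the cotangent bundle of a K3 surface, which is $-20$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Harder]\label{thm:main}
For a proper LG model $(Y,w)$ with a type III compactification $(Z,f)$,
\[
f^{3,0}=f^{0,3}=1,\qquad f^{1,1}=f^{2,2}=k(Y,w),\qquad f^{2,1}=f^{1,2}=ph(Y,w)-2+h^{2,1}(Z),
\]
and every other $f^{p,q}$ is zero.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:main}}

We first determine the kernel of $\lambda$. Let $N\subseteq H^2(Z)$ be spanned by the classes of the irreducible components of all fibers of $f$, and let $N_\infty\subseteq N$ be spanned by the $[D_i]$. Let $\iota:V\hookrightarrow Z$ be the inclusion of a smooth fiber.

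\begin{lemma}\label{lem:vertical}
\begin{enumerate}
\item We have $N=\ker\lambda=\ker(\iota^*:H^2(Z)\to H^2(V))$.
\item The classes $[D_i]$ are linearly independent, and $\dim N/N_\infty=k(Y,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show that $N\subseteq\ker\lambda\subseteq\ker\iota^*\subseteq N$.

The classes $[D_i]$ vanish in $H^1(Z,\Omega^1_Z(\log D))$ by (\ref{eq:res}). The class of a component of any other fiber vanishes on a neighborhood of $D$. So $N\subseteq\ker\lambda$.

If $\lambda(\alpha)=0$, then $\alpha\cup[V]=\alpha\cup[D]=0$ by Proposition \ref{prop:cup}. Hence $\iota^*\alpha\cdot\iota^*\beta=0$ for all $\beta\in H^2(Z)$. Taking $\beta$ ample and then $\beta=\overline\alpha$, we get $\iota^*\alpha=0$ from the Hodge index theorem.

The kernel of $\iota^*$ is defined over $\mathbb{Q}$ and $h^{2,0}(Z)=0$, so it is spanned by Chern classes of line bundles. Let $c_1(L)$ be one of these. The smooth fibers form a connected family, so $c_1(L)$ vanishes on all of them. They are K3 surfaces, so $L$ is trivial on each. Thus $f_*L$ has rank one, and $L(mD)$ has a nonzero section $\sigma$ for large $m$. On a general fiber $\sigma$ is a nonzero section of the trivial bundle, and so has no zeros. Therefore $\mathrm{div}(\sigma)$ is supported in fibers, and $c_1(L)=[\mathrm{div}(\sigma)]-m[D]\in N$.

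(2) The linear relations among the classes of fiber components are spanned by integral ones. If an integral combination of fiber components has class zero, then a nonzero multiple of it is the divisor of a rational function, because $H^1(Z,\OO_Z)=0$. This function is regular outside finitely many fibers, so it is pulled back from $\PP^1$. Since all fibers have the same class, the relations are therefore exactly the divisors
\[
\sum_{s\in\PP^1}m_sf^*(s)\qquad\text{with}\quad\sum_sm_s=0.
\]
No nonzero relation is supported on $D$, so the $[D_i]$ are independent. Modulo the $D_i$, each $s\in\CC$ contributes $\rho_s$ generators and the single relation $f^*(s)$. Hence $\dim N/N_\infty=\sum_{s\in\CC}(\rho_s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:local} it is enough to treat $p=0$ and $p=1$.

For $p=0$ we have $\Omega^0_f\cong\OO_Z(-V)$, the kernel of $\OO_Z\to\OO_V$. This map is an isomorphism on $H^0$, and the only higher cohomology of either sheaf is $H^2(V,\OO_V)=\CC$. So $f^{0,3}=1$, and $f^{0,q}=0$ for $q\neq3$.

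For $p=1$, apply (\ref{eq:res}) to $D\subset Z$. The sheaves $\OO_{D_i}$ have no higher cohomology, the $[D_i]$ are independent, and $h^{1,0}(Z)=h^{1,3}(Z)=0$. So for $q=0,1,2,3$ the groups $H^q(Z,\Omega^1_Z(\log D))$ are
\[
0,\qquad H^2(Z)/N_\infty,\qquad H^2(Z,\Omega^1_Z),\qquad0.
\]
By Proposition \ref{prop:infty}(2), the long exact sequence of (\ref{eq:adapted}) gives $f^{1,0}=f^{1,3}=0$ and an exact sequence
\begin{equation}\label{eq:long}
0\to H^1(Z,\Omega^1_f)\to H^2(Z)/N_\infty\xrightarrow{\ \lambda\ }\CC^{20}\to H^2(Z,\Omega^1_f)\to H^2(Z,\Omega^1_Z)\to0.
\end{equation}
By Lemma \ref{lem:vertical}, $f^{1,1}=\dim N/N_\infty=k(Y,w)$, and $\lambda$ has the same rank as $\iota^*$. By Proposition \ref{prop:infty}(1), this rank is $22-ph(Y,w)$. Therefore
\[
f^{1,2}=20-(22-ph(Y,w))+h^{1,2}(Z)=ph(Y,w)-2+h^{2,1}(Z).\qedhere
\]
\end{proof}

\begin{remark}
The proof does not use the triviality of $K_Z$ near $D$. From condition (3) of Definition \ref{def:III} it uses only that $H^1(\Gamma)=0$ and $h^{1,0}(D_i)=h^{2,0}(D_i)=0$.
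\end{remark}

\begin{remark}
Since $\dim N_\infty=n$ and $e(Z)=2+2b_2(Z)-2h^{1,2}(Z)$, the alternating sum of dimensions in (\ref{eq:long}) gives
\begin{equation}\label{eq:euler}
f^{1,2}=k(Y,w)+21+n-\tfrac12e(Z).
\end{equation}
\end{remark}

\section{Mirrors of toric weak Fano threefolds}\label{sect:toric}

We close by deducing the mirror theorem of \cite[Section 5]{har} from (\ref{eq:euler}). Much more general toric results have been obtained by Harder and Lee \cite{hl}.

\subsection{The construction}

Let $\Delta$ be a reflexive polytope of dimension $3$ with $\ell$ lattice points. Let $X$ and $T$ be projective crepant toric resolutions of the toric varieties defined by the fans over the faces of $\Delta$ and of its polar dual, respectively. We use the following standard facts \cite{bat,cls}.
\begin{itemize}
\item[--] We have $h^{1,1}(X)=h^{2,2}(X)=\ell-4$, and $h^{p,q}(X)=0$ for $p\neq q$.
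\item[--] The toric boundary $B=B_1+\dots+B_n$ of $T$ is an anticanonical simple normal crossings divisor. Its dual complex triangulates $S^2$, and $c(T)=\prod(1+B_i)$.
\item[--] The bundle $\OO_T(-K_T)$ is globally generated, has $h^0=\ell$, and has no higher cohomology. A general $S\in|-K_T|$ is a K3 surface transverse to all strata of $B$.
\end{itemize}
Let $f$ be a rational function on $T$ with divisor $S-B$. Following \cite{har}, form $Z$ by blowing up, one after another, the strict transforms of the components of the smooth curves $S\cap B_i$.

At a point of $S\cap B$ there are coordinates with $f=y/(x_1\cdots x_m)$ and $m\leq2$. Blowing up $y=x_1=0$ turns $f$ into $y'/(x_2\cdots x_m)$ in one chart and $1/(x_1'x_2\cdots x_m)$ in the other. It follows that $f$ becomes a morphism on $Z$. Its fiber $D$ at infinity is the strict transform of $B$, and is reduced with simple normal crossings and the same dual complex. The same charts show that $w=f|_{Z\setminus D}$ has no critical points over $B$. Moreover $Z$ and the $D_i$ are rational, $K_Z\sim-D$, and $f^{-1}(0)\cong S$. So $(Z,f)$ is a type III compactification of a proper LG model $(Y,w)$.

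\subsection{Topological mirror symmetry}

\begin{theorem}[Harder]
For $X$ and $(Y,w)$ as above, $h^{p,q}(X)=f^{3-p,q}(Y,w)$ for all $p,q$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} we must show that $k(Y,w)=0$ and $f^{1,2}=\ell-4$.

The critical locus of $w$ is compact and lies in the affine variety $T\setminus B$, so it is finite. The fibers are connected, so a reducible one would have two components meeting along a curve of critical points. Hence $k(Y,w)=0$.

A triangulation of $S^2$ with $n$ vertices has $2n-4$ triangles, so $e(T)=2n-4$. Blowing up a smooth curve adds its Euler characteristic, and $e(S\cap B_i)=-S\cdot B_i^2$ by adjunction on $S$. Writing $c_i=c_i(T)$, we have $\sum B_i^2=c_1^2-2c_2$. Riemann--Roch for $\OO_T$ and $\OO_T(-K_T)$ gives $c_1c_2=24$ and $c_1^3=2\ell-6$. Therefore
\[
e(Z)=2n-4-c_1^3+2c_1c_2=2n+50-2\ell,
\]
and (\ref{eq:euler}) gives $f^{1,2}=\ell-4$.
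\end{proof}

\end{document}
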